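\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Construction of a Whitehead Group with Free Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eklof and Shelah that there can be a
strongly $\aleph_1$-free Whitehead group of cardinality $\aleph_1$ whose dual
is free of rank $\aleph_2$. The dual is computed by counting ranks in a finite
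power of a tail of the forcing iteration. The same argument yields their group
$A$ with $\Ext(A,\Z)$ torsion and $\Hom(A,\Z)=0$.
\end{abstract}

\maketitle

\section{Introduction}

An abelian group $A$ is a Whitehead group if $\Ext(A,\Z)=0$. Huber \cite{Hu}
showed that the stronger condition $\Ext(A,\Z^{(\omega)})=0$ makes $A$
reflexive, and asked if the Whitehead condition is enough. Eklof and Shelah
\cite{ES1} showed that it need not be. Our purpose is to give a simpler proof
of their result. We write $A^*$ for $\Hom(A,\Z)$.

\begin{theorem}[Eklof--Shelah]\label{main}
If ZFC is consistent, then so is ZFC together with the existence of a strongly
$\aleph_1$-free Whitehead group $A$ of cardinality $\aleph_1$ such that $A^*$
is free of rank $\aleph_2$. In particular, $A$ is not isomorphic to $A^{**}$.
\end{theorem}

Here \emph{$\aleph_1$-free} means that all countable subgroups are free. An
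$\aleph_1$-free group $A$ is \emph{strongly} $\aleph_1$-free if every countable
subset lies in a countable subgroup $B$ with $A/B$ $\aleph_1$-free. The second
theorem of \cite{ES1} follows with little extra work.

\begin{theorem}[Eklof--Shelah]\label{torsion}
If ZFC is consistent, then so is ZFC together with the existence of a non-free
strongly $\aleph_1$-free group $A$ of cardinality $\aleph_1$ for which $A^*=0$
and $\Ext(A,\Z)$ is a torsion group.
\end{theorem}

In \cite{ES2} Eklof and Shelah gave a second construction, by a countable
support iteration based on \cite{Sh81}, which produces such groups in models
of GCH. We do not reprove that refinement.

The general plan is that of \cite{ES1}. The group is defined from generic
ladders, its extensions by $\Z$ are split in a finite support iteration, and
$A^*$ is filtered by the intermediate models. We also take from that paper the
idea that a homomorphism is almost determined by its values on stationarily
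many generators. The difficulty lies in analysing the filtration. In \cite{ES1}
this requires an amalgamation of conditions at many coordinates at once, the
absoluteness of the Chase radical, an argument for each cofinality of limit
stage, and a long separate argument for successor stages.

Here limit and successor stages are handled by one count. Given a name for a
homomorphism $h$, we choose a stage $i$ and force with $n$ independent copies
of the iteration from $i$ on. The copies of $h$ and the differences of the
copies of the $i$th generic splitting $\varphi_i$ are $2n-1$ elements of
$A^*$. We show that they span a group of rank at most $m+n$, where $m$ does not
depend on $n$. For large $n$ there is thus a linear relation, and mutual
genericity turns it into the statement that some $h-k\varphi_i$ was present at
stage $i$. The rank bound needs only one amalgamation, at the coordinate $i$,
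and the same amalgamation proves the chain condition.

Splitting extensions by uniformizing colourings of ladders is an idea of Shelah
(see \cite{Sh80}, \cite{EMS}). The notion of size in section 3 is adapted from
the densities of Solecki \cite{So}, and Lemma \ref{partition} is the
convolution argument of \cite[Prop.~2.1]{Ba}. Apart from the basic theory of
forcing and stationary sets \cite{Ku}, the paper is self-contained.

\section{The basic construction}

Let $E$ be the set of countable limit ordinals. Let $X$ be free abelian on
$\{x_\nu:\nu<\omega_1\}$, and let $F$ be free abelian on these elements
together with $\{z_{\delta,n}:\delta\in E,\ n\in\omega\}$. The support of
$y\in X$ is the set of $\nu$ such that $x_\nu$ occurs in $y$. A \emph{rung} of
\emph{height} $\nu$ is an element $x_\nu+y$ of $X$ with $\supp y\subseteq\nu$.
A \emph{stem} is a finite sequence of rungs of strictly increasing heights. A
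\emph{ladder} on $\delta\in E$ is a sequence $a_\delta=(a_{\delta,n}:n\in\omega)$
of rungs whose heights $\eta_\delta(n)$ increase strictly and have supremum
$\delta$.

Given a ladder on each $\delta\in E$, put
\begin{equation}\label{rel}
w_{\delta,n}=a_{\delta,n}+z_{\delta,n}-2z_{\delta,n+1}.
\end{equation}
These elements are linearly independent. Let $K$ be the group they generate,
and let $A=F/K$. We identify $A^*$ with the group of those $h\in F^*$ which
vanish on $K$.

\begin{lemma}\label{strong}
$A$ is strongly $\aleph_1$-free and has cardinality $\aleph_1$.
\end{lemma}

\begin{proof}
Let $F_\alpha$ be generated by the $x_\nu$ with $\nu<\alpha$ and the
$z_{\delta,n}$ with $\delta\le\alpha$. Let $K_\alpha$ be generated by the
$w_{\delta,n}$ with $\delta\le\alpha$. Fix $\alpha<\beta<\omega_1$, and let
$\delta$ range over the countable set $E\cap(\alpha,\beta]$. The ranges of the
$\eta_\delta$ are almost disjoint, so there are $n_\delta$ such that the sets
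$\{\eta_\delta(n):n\ge n_\delta\}$ are disjoint from each other and from
$\alpha$.

Well-order the basis of $F_\beta$ in four blocks: the basis of $F_\alpha$; the
$z_{\delta,n}$ with $n\ge n_\delta$; the remaining $x_\nu$, by increasing
$\nu$; and the remaining $z_{\delta,n}$, by increasing $\delta$ and then
decreasing $n$. The last basis element occurring in $w_{\delta,n}$ is
$x_{\eta_\delta(n)}$ if $n\ge n_\delta$, and is $z_{\delta,n}$ otherwise. These
elements are distinct, lie outside $F_\alpha$, and occur with coefficient $1$.
Replacing each by its $w_{\delta,n}$ therefore gives another basis, and so
$F_\beta/K_\beta=F_\alpha/K_\alpha\oplus C$ with $C$ free.

Thus $A$ is the union of the strictly increasing chain of countable groups
$A_\alpha=F_\alpha/K_\alpha$, where $A_0=0$ and every $A_\beta/A_\alpha$ is
free.
\end{proof}

The group $\Ext(A,\Z)$ is the cokernel of the restriction map $F^*\to K^*$. A
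\emph{colouring} is a function $c:E\times\omega\to\{0,1\}$, and we identify it
with the element of $K^*$ sending $w_{\delta,n}$ to $c(\delta,n)$. Every
element of $\Ext(A,\Z)$ is represented by a colouring. Indeed, given
$\psi\in K^*$, let $\chi\in F^*$ vanish on $X$ and on all $z_{\delta,0}$, and
choose $\chi(z_{\delta,n+1})$ recursively so that
$\psi(w_{\delta,n})-\chi(w_{\delta,n})\in\{0,1\}$.

We now define the two posets to be iterated. As in \cite{ES1}, $q\ge p$ means
that $q$ is stronger than $p$. The first poset adds the ladders.

\begin{definition}
$Q_0$ consists of the functions $p$, defined on finite subsets of $E$, such
that each $p(\delta)$ is a stem with all heights below $\delta$. A condition is
strengthened by enlarging its domain and lengthening its stems.
\end{definition}

If $f$ is a finite partial function from $\omega_1$ to $\Z$ and
$y=\sum k_\nu x_\nu$, then ``$f(y)=k$'' means that $\supp y\subseteq\dom f$ and
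$\sum k_\nu f(\nu)=k$.

\begin{definition}
Suppose that ladders and a colouring $c$ are given. $Q_c$ is the set of
\emph{all} finite partial functions from $\omega_1$ to $\Z$. A pair
$(\delta,n)\in E\times\omega$ is \emph{pending} in $f$ if $\delta\in\dom f$ and
$\dom f$ is disjoint from $[\eta_\delta(n),\delta)$. It is \emph{fulfilled} in
$f$ if $f(a_{\delta,n})=c(\delta,n)$. Put $f'\ge f$ if $f'\supseteq f$ and
every pair pending in $f$ is pending or fulfilled in $f'$.
\end{definition}

This relation is transitive, since a fulfilled pair stays fulfilled.

\begin{lemma}\label{extend}
Let $f\in Q_c$.

\textup{(i)} If $f'\in Q_c$ is obtained from $f$ by adding arguments above all
of $\dom f$, with arbitrary values, then $f'\ge f$.

\textup{(ii)} For each $\nu<\omega_1$ there is $f'\ge f$ with
$\nu\in\dom f'\subseteq\dom f\cup(\nu+1)$.
\end{lemma}

\begin{proof}
In (i), all pairs pending in $f$ remain pending. We prove (ii) by induction on
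$\nu$, assuming $\nu\notin\dom f$. Say that $(\delta,n)$ \emph{crosses} $\nu$
if $\eta_\delta(n)\le\nu<\delta$. The pairs pending in $f$ that cross $\nu$ all
have the same $\delta$, so there are finitely many. By induction we can find
$f_1\ge f$, adding only arguments below $\nu$, whose domain contains every
ordinal below $\nu$ in the supports of their rungs. A pair that crosses $\nu$
and is pending in $f_1$ was pending in $f$, and so must have
$\eta_\delta(n)=\nu$. There is at most one such pair. Extend $f_1$ to $\nu$ by
a value which fulfils it, or by $0$ if there is none. The other pairs pending
in $f_1$ remain pending.
\end{proof}

Start with a model $V$ of GCH. Consider any finite support iteration
$\langle P_i,\dot Q_i\rangle$ of length at most $\omega_2$ which begins with
$Q_0$, and in which $\dot Q_i=Q_{\dot c_i}$ for $i\ge1$, where $\dot c_i$ is a
$P_i$-name for a colouring. The ladders, and hence $K$ and $A$, are those added
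by $Q_0$. We use only the dense set of conditions $p$ whose coordinates $p(i)$
are actual finite functions rather than names. The support $\supp p$ is the set
of $i$ with $p(i)\ne\emptyset$. We write $G_i$ for the generic filter on $P_i$.
Until the chain condition has been proved, $\omega_1$ means $\omega_1^V$.

By Lemma \ref{extend}(ii), the generic function at a stage $i\ge 1$ defines
$\varphi_i\in X^*$ such that, for each $\delta$,
$\varphi_i(a_{\delta,n})=c_i(\delta,n)$ for all large $n$. Put
$\varphi_i(z_{\delta,n})=0$ for all large $n$, and define the other values
$\varphi_i(z_{\delta,n})$ by downward recursion so that
$\varphi_i(w_{\delta,n})=c_i(\delta,n)$. Then
\begin{equation}\label{split}
\varphi_i\in F^*\cap V[G_{i+1}]\quad\text{and}\quad\varphi_i\res K=c_i.
\end{equation}
By Lemma \ref{extend}(i) and genericity,
\begin{equation}\label{new}
\text{for each prime $t$, the reduction of $\varphi_i$ modulo $t$ is not in
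$V[G_i]$.}
\end{equation}

In sections 4 and 5 we shall prove the following, for every such iteration and
every $\beta\ge1$ up to its length.

\begin{quote}
(I) $P_\beta$ is c.c.c.

\smallskip\noindent
(II) If $0\ne h\in A^*\cap V[G_\beta]$, then $h-k\varphi_i\in V[G_i]$ for some
$k\in\Z$ and some $i$ with $1\le i<\beta$.
\end{quote}

Let us first deduce Theorem \ref{main}. By (I) and GCH, the usual bookkeeping
gives an iteration of length $\omega_2$ in which every colouring of the final
model $V[G]$ is $c_i$ for $\aleph_2$ many $i$.

\begin{theorem}\label{free}
In $V[G]$, $\Ext(A,\Z)=0$ and $A^*$ is free of rank $\aleph_2$.
\end{theorem}

\begin{proof}
Every colouring extends to $F$ by (\ref{split}), so $\Ext(A,\Z)=0$. Let
$D_\beta=A^*\cap V[G_\beta]$. By (II), $D_1=0$ and
$D_\beta=\bigcup_{i<\beta}D_i$ for limit $\beta\le\omega_2$. Also by (II), for
each $h\in D_{i+1}$ there is $k$ with $h-k\varphi_i\in V[G_i]$; if (II) gives a
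stage below $i$, take $k=0$. This $k$ is unique by (\ref{new}), and
$h\mapsto k$ embeds $D_{i+1}/D_i$ in $\Z$. Hence $A^*$ is isomorphic to the
direct sum of these quotients, each of which is $0$ or $\Z$. Whenever $c_i=0$
we have $\varphi_i\in D_{i+1}\setminus D_i$, so the rank is $\aleph_2$.
\end{proof}

It follows that $A^{**}\cong\Z^{\aleph_2}$, which has greater cardinality than
$A$. With Lemma \ref{strong}, this gives Theorem \ref{main}.

\section{Preliminaries}

No forcing is used in this section. For $S\subseteq E$ and a stem $s$ of length
$r$, let $Y(S,s)$ be the set of rungs $b$ such that
\[
\{\eta_\delta(r+1):\delta\in S\text{ and }a_\delta\text{ begins with }s\cat b\}
\]
is unbounded in $\omega_1$. Clearly $Y(S_1\cup S_2,s)=Y(S_1,s)\cup Y(S_2,s)$.

\begin{definition}\label{thick}
Let $m\in\omega$. The set $S$ is \emph{$m$-thick at $s$} if there are
$d,e\in\omega$ with $d+e=m$ and a homomorphism $\pi:X\to\Z^d$ with the
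following property. For every non-empty finite sequence $(y_j:j<L)$ in
$\ker\pi$, repetitions allowed, there are rungs $a$ of arbitrarily large height
such that
\[
|\{j<L:a+y_j\in Y(S,s)\}|\ge 2^{-e}L.
\]
We omit $s$, or both $m$ and $s$, to mean that this holds for some choice.
\end{definition}

Thick sets are infinite, and a superset of an $m$-thick set is $m$-thick. Note
that if the height of a rung $a$ lies above $\supp y$, then $a+y$ is a rung of
the same height.

\begin{lemma}\label{partition}
If $S_1\cup S_2$ is $m$-thick at $s$, then $S_1$ or $S_2$ is $(m+1)$-thick at
$s$.
\end{lemma}

\begin{proof}
Let $\pi$ and $e$ work for the union. Suppose that $\pi$ and $e+1$ fail for
$S_1$ because of $(y_j:j<L)$, and fail for $S_2$ because of $(y'_k:k<L')$. Let
$a$ be any rung of sufficiently large height. For each $k$, apply the first
failure to the rung $a+y'_k$. This shows that $a+y_j+y'_k\in Y(S_1,s)$ for
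fewer than $2^{-e-1}LL'$ pairs $(j,k)$. By symmetry the same holds for $S_2$.
So the sequence of all sums $y_j+y'_k$ contradicts the choice of $\pi$ and $e$.
\end{proof}

\begin{lemma}\label{rank}
If $S$ is $m$-thick and each of $h_0,\dots,h_m\in A^*$ is constant on
$\{z_{\delta,0}:\delta\in S\}$, then $h_0,\dots,h_m$ are linearly dependent.
\end{lemma}

\begin{proof}
Take $s,\pi,d,e$ as in Definition \ref{thick}, and let $r$ be the length of
$s$. Let $B$ be the image of $\theta=(h_0,\dots,h_m):F\to\Z^{m+1}$, and let
$\bar\theta:F\to B/2B$ be the induced map. By (\ref{rel}),
\[
\theta(a_{\delta,n})+\theta(z_{\delta,n})=2\theta(z_{\delta,n+1}).
\]
So $\bar\theta(a_{\delta,n})=\bar\theta(z_{\delta,n})$, and hence
$\bar\theta(X)=B/2B$. The same equation shows that $\theta(z_{\delta,r})$ has
one value for all $\delta\in S$ whose ladder begins with $s$. Therefore
$\bar\theta$ is constant on $Y(S,s)$.

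Choose $y_j\in\ker\pi$, $j<L$, whose images list the finite group
$\bar\theta(\ker\pi)$ without repetition. For any $a$, at most one $a+y_j$ lies
in $Y(S,s)$, so $L\le2^e$. As $X/\ker\pi$ is generated by $d$ elements,
$|B/2B|\le2^dL\le2^m$. Thus $B$ has rank at most $m$.
\end{proof}

\section{Proof of (I)}

We shall show that stationarily many conditions can always be made to meet the
generic filter on a thick set of indices. As usual, ``there is a generic filter
such that\dots'' abbreviates ``some condition forces that\dots''.

Let $1\le i<\beta$. A family $(p_\delta:\delta\in S)\in V$ of conditions in
$P_\beta$, where $S\subseteq E$, is \emph{tidy at $i$} if:
\begin{itemize}
\item[(a)] the sets $\supp p_\delta\setminus(i+1)$ are pairwise disjoint;
\item[(b)] $\delta\in\dom p_\delta(i)$, and $p_\delta(i)\res\delta$ is
independent of $\delta$;
\item[(c)] $p_\delta$ forces a value for $\varphi_i(z_{\delta,0})$, and this
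value is independent of $\delta$.
\end{itemize}

\begin{lemma}\label{tidy}
In $V$, let $\beta\ge2$ and let $S\subseteq E$ be stationary. Any family
$(p_\delta:\delta\in S)$ in $P_\beta$ can be made tidy at some $i$ by
strengthening the conditions and passing to a stationary subset of $S$.
\end{lemma}

\begin{proof}
By the stationary form of the $\Delta$-system lemma, we may assume that the
supports form a $\Delta$-system. (Identify their union with a subset of
$\omega_1$. Use Fodor's Lemma to fix $\supp p_\delta\cap\delta$, and keep only
those $\delta$ which lie above all earlier supports.) Choose $i$ with
$1\le i<\beta$ such that the root is contained in $i+1$. Then (a) holds.
Strengthen $p_\delta\res(i+1)$ so that it decides $\varphi_i(z_{\delta,0})$ and
$\delta\in\dom p_\delta(i)$. This does not affect (a), and Fodor's Lemma now
gives (b) and (c) on a stationary set.
\end{proof}

Given $G_i$, let $R\in V[G_i]$ be the tail of the iteration. Its elements are
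the restrictions $p\res[i,\beta)$ of conditions in $P_\beta$, and $q\ge q'$ if
$p\cup q\ge p\cup q'$ for some $p\in G_i$. An $R$-generic filter $H$ over
$V[G_i]$ determines a $P_\beta$-generic filter $G_i*H$ over $V$. Observe that
$q\ge q'$ holds in $R$ whenever $q(i)\ge q'(i)$ in $Q_{c_i}$ and $q(j)=q'(j)$
for all $j>i$ in $\supp q'$.

The next lemma is the heart of the paper. Its point is that $m$ is independent
of $n$, which is possible because all $n$ copies of $R$ use the same colouring
$c_i$.

\begin{lemma}\label{copies}
Let $(p_\delta:\delta\in S)$ be tidy at $i$, and suppose that
$T=\{\delta\in S:p_\delta\res i\in G_i\}$ is thick in $V[G_i]$. Then there are
$g\in R$ and $m\in\omega$ such that, for every $n\ge1$, the condition
$(g,\dots,g)\in R^n$ forces over $V[G_i]$ that
\[
T'=\{\delta\in T:p_\delta\res[i,\beta)\in H_1\cap\dots\cap H_n\}
\]
is $(m+n)$-thick. Here $H_1\times\dots\times H_n$ is the generic filter on
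$R^n$.
\end{lemma}

\begin{proof}
Work in $V[G_i]$. Let $T$ be thick at $s=(s_0,\dots,s_{r-1})$. We are free to
shrink $T$, provided that it stays thick. So we may assume that $a_\delta$
begins with $s$ for all $\delta\in T$. After $r+1$ applications of Lemma
\ref{partition}, we may also assume that for $k\le r$ the colour
$c_i(\delta,k)=\varepsilon_k$ is independent of $\delta\in T$. Fix $\pi,d,e$
witnessing that this $T$ is thick at $s$, and put $m=d+e$.

Let $f$ be the common value of $p_\delta(i)\res\delta$. Pick $\delta_0\in T$,
and use Lemma \ref{extend}(ii) to find $f^*\ge p_{\delta_0}(i)$ whose domain
includes the supports of all the $s_k$. Then $f^*\ge f$. For $k<r$, whether
$(\delta,k)$ is pending in $p_\delta(i)$ depends only on $f$ and $s_k$.
Moreover $(\delta_0,k)$ is not pending in $f^*$. Therefore, for all
$\delta\in T$,
\begin{equation}\label{old}
\text{if $k<r$ and $(\delta,k)$ is pending in $p_\delta(i)$, then
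$f^*(s_k)=\varepsilon_k$.}
\end{equation}
Let $g\in R$ have $g(i)=f^*$ and all other coordinates empty. Fix $n$. We claim:

\begin{quote}
$(*)$ Suppose that $\bar q=(q_1,\dots,q_n)\ge(g,\dots,g)$, that $b\in Y(T,s)$,
and that $q_l(i)(b)=\varepsilon_r$ for all $l$. Then $\bar q$ forces
$b\in Y(T',s)$.
\end{quote}

The hypotheses pass to extensions of $\bar q$. So it is enough, given
$\xi<\omega_1$, to find $\delta\in T$ such that $a_\delta$ begins with
$s\cat b$, $\eta_\delta(r+1)>\xi$, and $p_\delta\res[i,\beta)$ is compatible
with each $q_l$. We may take $\xi$ above all the sets $\dom q_l(i)$. Since
$b\in Y(T,s)$, infinitely many $\delta\in T$ meet the first two requirements.
By (a), we can choose one for which $\supp p_\delta$ meets no $\supp q_l$ above
$i$. It remains to check compatibility at the coordinate $i$.

We have $f\subseteq q_l(i)$ and $\dom q_l(i)\subseteq\delta$. So
$f'=q_l(i)\cup p_\delta(i)$ is a function, and $f'\ge q_l(i)\ge f^*\ge f$ by
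Lemma \ref{extend}(i). To see that $f'\ge p_\delta(i)$, let $(\gamma,k)$ be
pending in $p_\delta(i)$.
\begin{itemize}
\item If $\gamma<\delta$, the pair is pending in $f$, so it is pending or
fulfilled in $f'$.
\item If $\gamma=\delta$ and $k\le r$, it is fulfilled in $f'$. This follows
from (\ref{old}) when $k<r$, and from $q_l(i)(b)=\varepsilon_r$ when $k=r$.
\item In the other cases $\eta_\gamma(k)>\xi$. (If $\gamma>\delta$, then
$\eta_\gamma(k)>\delta$, because $\delta\in\dom p_\delta(i)$.) So the pair is
still pending in $f'$.
\end{itemize}
This proves $(*)$.

Let $\varphi^l$ be the copy of $\varphi_i$ added by $H_l$. We show that
$(g,\dots,g)$ forces $T'$ to be thick at $s$, with the same $e$ and with the
homomorphism
\[
\pi'=(\pi,\varphi^1\res X,\dots,\varphi^n\res X):X\to\Z^{d+n}.
\]
Let $\xi<\omega_1$, and let $\bar q\ge(g,\dots,g)$ force that
$y_0,\dots,y_{L-1}\in\ker\pi'$. Extending $\bar q$, we may assume that
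$q_l(i)(y_j)=0$ for all $l$ and $j$. As the $y_j$ lie in $\ker\pi$, there is a
rung $a$, of height $\nu$ above $\xi$ and above all $\dom q_l(i)$, such that
$a+y_j\in Y(T,s)$ for at least $2^{-e}L$ indices $j$.

By Lemma \ref{extend}(ii), extend each $q_l(i)$ to cover $\supp a\cap\nu$,
keeping its domain below $\nu$. By Lemma \ref{extend}(i), we may then choose
its value at $\nu$ so that $q_l(i)(a)=\varepsilon_r$. Now
$q_l(i)(a+y_j)=\varepsilon_r$ for all $l$ and $j$. By $(*)$, the resulting
condition forces $a+y_j\in Y(T',s)$ for the same indices $j$.
\end{proof}

\begin{proposition}\label{preserve}
In $V$, let $S\subseteq E$ be stationary and let $(p_\delta:\delta\in S)$ be a
family in $P_\beta$, $\beta\ge1$. Then there is a generic $G_\beta$ such that
$\{\delta\in S:p_\delta\in G_\beta\}$ is thick in $V[G_\beta]$. If $\beta=1$,
the set can be made $0$-thick.
\end{proposition}

\begin{proof}
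We use induction on $\beta$. It does no harm to strengthen the conditions or to
shrink $S$.

Let $\beta=1$, and identify $P_1$ with $Q_0$. We may assume that
$\delta\in\dom p_\delta$. By Fodor's Lemma we may also assume that
$p_\delta\res\delta=p^*$ and $p_\delta(\delta)=s$ are independent of $\delta$.
Let $q\ge p^*$, let $s\cat b$ be a stem, and let $\xi<\omega_1$ exceed the
height of $b$. Choose $\delta\in S$ above $\xi$ and $\dom q$. Take the
condition $q\cup(p_\delta\res[\delta,\omega_1))$, which extends both $q$ and
$p_\delta$, and lengthen its stem at $\delta$ to $s\cat b\cat x_\xi$. By
density, $p^*$ forces that $Y(\{\delta\in S:p_\delta\in G_1\},s)$ contains every
rung of sufficiently large height. This gives $0$-thickness.

If $\beta\ge2$, make the family tidy at some $i<\beta$. Apply the inductive
hypothesis to the conditions $p_\delta\res i$, and then Lemma \ref{copies} with
$n=1$.
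\end{proof}

Now (I) is immediate. Given $\aleph_1$ conditions, index them by $E$. By
Proposition \ref{preserve}, some generic filter contains infinitely many of
them, so they do not form an antichain.

\section{Proof of (II)}

Suppose that $p\in P_\beta$ forces $\dot h$ to be a counterexample to (II). For
each $\delta\in E$ choose $p_\delta\ge p$ deciding $\dot h(z_{\delta,0})$, and
let $S\subseteq E$ be a stationary set on which the value is constant.

If $\beta=1$, take $G_1$ such that $\{\delta\in S:p_\delta\in G_1\}$ is
$0$-thick. Then $p\in G_1$, and Lemma \ref{rank} gives $h=0$, a contradiction.

Let $\beta\ge2$. By Lemma \ref{tidy} we may assume that the family is tidy at
some $i$. By Proposition \ref{preserve} there is $G_i$ as in the hypothesis of
Lemma \ref{copies}. Take $g$ and $m$ from that lemma, put $n=m+2$, and let
$H_1\times\dots\times H_n$ be $R^n$-generic over $M=V[G_i]$ and contain
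$(g,\dots,g)$. The set $T'$ is $(m+n)$-thick. In particular it is non-empty, so
each $G_i*H_l$ contains $p$.

Let $h^l$ and $\varphi^l$ be the interpretations of $\dot h$ and
$\dot\varphi_i$ by $G_i*H_l$. All the $\varphi^l$ restrict to $c_i$ on $K$.
Hence
\[
h^1,\dots,h^n,\quad\varphi^2-\varphi^1,\dots,\varphi^n-\varphi^1
\]
belong to $A^*$. By the choice of the $p_\delta$ and by (c), each is constant on
$\{z_{\delta,0}:\delta\in T'\}$. There are $2n-1=m+n+1$ of them, so by Lemma
\ref{rank} they are linearly dependent. Thus
\[
\sum_{l=1}^n(u_lh^l+v_l\varphi^l)=0
\]
for some integers $u_l,v_l$, not all zero.

Fix $l$ with $(u_l,v_l)\ne(0,0)$. The function $u_lh^l+v_l\varphi^l$ belongs
both to $M[H_l]$ and to $M[\prod_{j\ne l}H_j]$. By Solovay's observation on
mutually generic extensions \cite{Sv}, it belongs to $M$. (If a condition in a
product of two posets forces that two names, one from each factor, denote the
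same subset of $F\times\Z$, then its first component already decides which
pairs belong to that subset.)

Dividing by the greatest common divisor, we get $uh^l+v\varphi^l\in M$ with $u$
and $v$ coprime. If a prime $t$ divided $u$, then $v$ would be invertible
modulo $t$, and the reduction of $\varphi^l$ modulo $t$ would be in $M$,
contrary to (\ref{new}). So $u=\pm1$, and $h^l+uv\varphi^l\in V[G_i]$. Thus
$h^l$ satisfies (II) in $V[G_i*H_l]$, although $p\in G_i*H_l$. This
contradiction proves (II), and with it Theorem \ref{main}.

\section{Theorem \ref{torsion}}

Call a colouring $c$ \emph{torsion} if $kc$ extends to $F$ for some integer
$k\ne0$. A torsion colouring remains so in larger models. We build an iteration
as in section 2, using only colourings which are not torsion when they are
used.

If, at a stage $1\le\beta<\omega_2$, some condition forces that every colouring
is torsion, we stop and take a generic filter containing that condition.
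Otherwise we let $\dot c_\beta$ name a colouring which is not torsion in
$V[G_\beta]$, and which equals the one proposed by the bookkeeping whenever
that one is not torsion. If we never stop, then by (\ref{split}) every
colouring is torsion after $\omega_2$ steps. In either case $\Ext(A,\Z)$ is
torsion in the final model.

Suppose that $0\ne h\in A^*$ in that model, and let $\beta\ge1$ be least with
$h\in V[G_\beta]$. By (II), $k\varphi_i-h\in V[G_i]$ for some $k$ and some
$i<\beta$, and $k\ne0$ by the minimality of $\beta$. But $k\varphi_i-h$ extends
$kc_i$, so $c_i$ was torsion in $V[G_i]$, contrary to its choice. Hence
$A^*=0$. In particular $A$ is not free, and Lemma \ref{strong} completes the
proof.

\begin{thebibliography}{99}

\bibitem{Ba} T. Banakh, \emph{The Solecki submeasures and densities on groups},
arXiv:1211.0717.

\bibitem{EMS} P. C. Eklof, A. H. Mekler and S. Shelah, \emph{Uniformization and
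the diversity of Whitehead groups}, Israel J. Math. \textbf{80} (1992),
301--321.

\bibitem{ES1} P. C. Eklof and S. Shelah, \emph{A non-reflexive Whitehead
group}, J. Pure Appl. Algebra \textbf{156} (2001), 199--214.

\bibitem{ES2} P. C. Eklof and S. Shelah, \emph{The structure of $\Ext(A,\Z)$
and GCH: possible co-Moore spaces}, Math. Z. \textbf{239} (2002), 143--157.

\bibitem{Hu} M. Huber, \emph{On reflexive modules and abelian groups},
J. Algebra \textbf{82} (1983), 469--487.

\bibitem{Ku} K. Kunen, \emph{Set Theory: An Introduction to Independence
Proofs}, North-Holland, 1980.

\bibitem{Sh80} S. Shelah, \emph{Whitehead groups may not be free even assuming
CH, II}, Israel J. Math. \textbf{35} (1980), 257--285.

\bibitem{Sh81} S. Shelah, \emph{The consistency of $\Ext(G,\Z)=\mathbb Q$},
Israel J. Math. \textbf{39} (1981), 74--82.

\bibitem{So} S. Solecki, \emph{Size of subsets of groups and Haar null sets},
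Geom. Funct. Anal. \textbf{15} (2005), 246--273.

\bibitem{Sv} R. M. Solovay, \emph{A model of set-theory in which every set of
reals is Lebesgue measurable}, Ann. of Math. \textbf{92} (1970), 1--56.

\end{thebibliography}

\end{document}
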